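\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ev}[1]{\big\langle #1\big\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\title{The Flato-Fr\o{}nsdal theorem for rectangular partially massless
fields in all even dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We decompose the tensor product of two rectangular partially massless
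$\so(2,d)$ modules for every even $d\geqslant4$, with independent spins,
depths and chiralities. The decomposition is an isomorphism of modules,
and every multiplicity is given by an explicit formula free of
cancellations. It consists of infinite towers of partially massless fields
and of finitely many tilting modules, which can be reducible but
indecomposable. We determine exactly when the product is completely
reducible. In particular, the known $d=4$ formula for two non-unitary
fields of equal chirality can only be read as a statement about characters.
\end{abstract}

\tableofcontents

\section{Introduction}
Flato and Fr\o{}nsdal found that the tensor product of two $\so(2,3)$
singletons is a tower of massless fields in AdS$_4$ \cite{FF}. Theorems of
this kind list the bilinear operators of a free conformal field theory, and
hence the fields of its higher-spin dual. The scalar and spinor singletons
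were treated in all dimensions in \cite{AL,Vasiliev}. Dolan \cite{Dolan}
added the unitary higher-spin singletons, and observed that their products
take two forms according to the value of $d$ modulo $4$. For the
non-unitary, higher-order scalar and spinor singletons, partially massless
fields enter the spectrum \cite{BG,BBB}. Later variants include a twisted
theorem \cite{BBJ} and a de Sitter one \cite{dS}.

Basile \cite{Basile} studied a family which has both higher spin and higher
order: the rectangular partially massless (RPM) modules
$\D\big(s+\frac d2-t;(s^{d/2})\big)$ of spin $s$ and depth $t$ (see also
\cite{Basile6}). He decomposed the product of two of them for $d=4$, with
equal spins and equal depths, and asked for the extension to other
dimensions. To our knowledge, this and the unitary case $t=1$ are the only
cases that have been worked out.

There is a second difficulty. The result of \cite{Basile} is obtained by
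matching characters, and without unitarity a character does not determine a
module. Brust and Hinterbichler \cite{BH} showed that this matters in
practice: in certain dimensions, the bilinears of the $\Box^k$ scalar form
``extended modules'' in which two generalised Verma modules are glued
together.

We solve both problems. Theorem \ref{th:main} gives the indecomposable
summands of the product of any two RPM modules in any even $d\geqslant4$,
with their multiplicities. Corollary \ref{cor:ss} says when all summands
are irreducible. For $d\geqslant6$ this never happens if the two depths add
up to $4$ or more.

The proof has two parts. The first is a partial fraction identity, which
yields the product of the characters. It also decomposes the product of two
nearly rectangular $\so(d)$ characters. That product was computed by Okada
\cite{Okada} when both shapes are rectangular, and by Krattenthaler
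\cite{Kratt} when one of them is. The second part carries the module
structure over from the unitary case by the translation principle
\cite{Jantzen}, a standard tool for conformally invariant equations
\cite{ER}.

Section \ref{sec:not} fixes the notation and states the results that we
quote. Section \ref{sec:rpm} gives the character of the product and
restricts its possible summands. Section \ref{sec:FF} contains the
decomposition and its consequences. The $\so(d)$ identities are proved in
Appendix \ref{app:A}, and the remaining computations are in Appendix
\ref{app:B}.

\section{Notation and conventions}\label{sec:not}
Throughout, $d=2r\geqslant4$, and $\g$ and $\kk$ are the complexifications
of $\so(2,d)$ and $\so(2)\oplus\so(d)$.
\begin{itemize}
\item $\V(\Delta;\ell)$ is the generalised Verma module (``Verma module''
for short) of lowest energy $\Delta$ and spin $\ell=(\ell_1,\dots,\ell_r)$.
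Its irreducible quotient is $\D(\Delta;\ell)$, and its character is
$q^\Delta\chi_\ell\,\PP$, where $\chi_\ell$ is the $\so(d)$ character and
$\PP=\prod_{i=1}^r(1-qx_i)^{-1}(1-qx_i^{-1})^{-1}$. Exponents in a weight
denote repeated entries, and $\ell_\pm=(\ell_1,\dots,\pm\ell_r)$.

\item We also write these modules as $\V[y]$ and $\D[y]$, with the
\emph{label}
\begin{equation}
y=(y_0;y_1,\dots,y_r),\qquad y_0=\Delta-r,\qquad y_i=\ell_i+r-i .
\end{equation}
Thus $y_1>\dots>y_{r-1}>|y_r|$. The entries will be all in $\Z$ or all in
$\frac12+\Z$. The Weyl group $W$ of $\g$ acts on $y$ by permutations and
even numbers of sign changes. Its orbits are the infinitesimal characters,
which we call \emph{blocks}.

\item All modules are $\kk$-semisimple, with energy bounded below and
finite-dimensional energy eigenspaces. Such a module is the direct sum of
its block components. These have finite length, so the Krull-Schmidt
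theorem applies to them. The \emph{dual} of a module means its
contravariant dual. Duality fixes irreducible modules, and commutes with
block projections and with tensoring by finite-dimensional modules.

\item A label is \emph{singular} if $|y_0|=|y_i|$ for some $i\geqslant1$.
A singular label with $y_0>0$ has the highest energy in its block, so
$\V[y]$ is then irreducible. The other blocks are \emph{regular}. They are
indexed by $a=(a_0,\dots,a_r)$ with $a_0>\dots>a_{r-1}>|a_r|$, and we set
\begin{equation}
\V_j(a)=\V[a_j;a_0,\dots,a_{j-1},a_{j+1},\dots,a_r]\quad(j<r),\qquad
\V_r^\pm(a)=\V[\pm a_r;a_0,\dots,a_{r-2},\pm a_{r-1}] .
\end{equation}
If $a_r\neq0$, then $\V_r(a)$ denotes the one of $\V_r^\pm(a)$ with
$y_0>0$. If $a_r=0$, terms with index $r$ are omitted from all
decompositions. The $\V_j(a)$ are all the Verma modules of the block with
$y_0>0$. Their irreducible quotients are written $\D_j(a)$ and
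$\D_r^\pm(a)$. In particular
\begin{equation}
\D_1(a)=\D(\ell_1+d-1-p;\ell),\qquad p=a_0-a_1,\qquad
\ell=(a_0-r+1,\,a_2-r+2,\dots,a_r),
\end{equation}
is the partially massless field of spin $\ell$ and depth $p$ whose gauge
symmetry is attached to the first row.

\item A \emph{Verma flag} is a finite filtration whose factors are Verma
modules. A module is \emph{tilting} if both it and its dual have one. If
$\Phi$ is finite-dimensional, $\V[y]\otimes\Phi$ has a Verma flag with
factors of the form $\V[y+\mu]$, where $\mu$ is a weight of $\Phi$. For the
half-spinor modules $\Sigma_\pm$ of $\g$, each $y+\mu$ which is a label
occurs exactly once.

\item For $n\in\Z$ we put $[n]_\xi=(\xi^n-\xi^{-n})/(\xi-\xi^{-1})$ and
$[n]^+_\xi=[\max(n,0)]_\xi$.
\end{itemize}

We use the following known results.
\begin{itemize}
\item[(F1)] $\V_0(a)$ is irreducible. For $1\leqslant j<r$, the maximal
submodule of $\V_j(a)$ is $\D_{j-1}(a)$. That of $\V_r^\pm(a)$ is
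$\D_{r-1}(a)$ \cite{BC,STV}.
\item[(F2)] Tilting modules are closed under direct summands and under
tensoring by finite-dimensional modules. The indecomposable ones are in
bijection with labels. The one attached to $y$ has $\V[y]$ as a factor
once, and its other Verma factors have higher energy \cite{CI,Ringel}.
\item[(F3)] For $a,a'$ in the closed dominant chamber, translation from $a$
to $a'$ consists in tensoring by the finite-dimensional module of extremal
weight $a'-a$ and projecting on the block of $a'$. Let $\omega\in W$ and
let $a'$ be regular. If $a$ is regular, $\D[\omega a]$ is sent to
$\D[\omega a']$. If $a$ is fixed by exactly one reflection $\varrho$, the
translate of $\V[\omega a]$ has the two Verma factors $\V[\omega a']$ and
$\V[\omega\varrho a']$ \cite{Jantzen}, \cite[Ch.~7]{Humphreys}.
\item[(F4)] If $Z$ and $Z'$ lie in the blocks of $y$ and $y'$ and
$H^\bullet(\g,\kk;Z\otimes Z')\neq0$, then $y'\in-Wy$. This is Wigner's
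lemma \cite[Th.~I.4.1]{BW}, applied to $Z$ and the contragredient of $Z'$.
\end{itemize}

\section{Products of rectangular partially massless fields}\label{sec:rpm}
Let $s\geqslant s'$ be integers or half-integers, let $t,t'$ be integers
with $1\leqslant t\leqslant s$ and $1\leqslant t'\leqslant s'$, and let
$\epsilon=\pm1$. Up to exchange of the factors and a parity transformation,
any pair of RPM modules is
\begin{equation}
M=\D\big(s+r-t;(s^r)_+\big),\qquad N=\D\big(s'+r-t';(s'^{\,r})_\epsilon\big).
\end{equation}
We abbreviate
\begin{equation}
S=s+s',\quad \delta=s-s',\quad \kappa=s-t,\quad \kappa'=s'-t',\quad
Y=S+r-1,\quad \eta=(-1)^r\epsilon ,
\end{equation}
and we write $\hat x=\max(x,Y)$ and $\check x=\min(x,Y)$. Then
\begin{equation}\label{MN}
M=\D_r^+(s+r-1,\dots,s,\kappa),\qquad
N=\D_r^\epsilon(s'+r-1,\dots,s',\epsilon\kappa').
\end{equation}

\paragraph{Product of characters.}
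Multiplicities will be coefficients of Laurent polynomials in two variables
$z^{1/2}$ and $w^{1/2}$. Put $\xi_i=z$ if $(-1)^i=\eta$, and $\xi_i=w$
otherwise. Define
\begin{align}
g_i(x,y)&=[x-y]^+_{\xi_i}\qquad(i<r),\\
g_r(x,y)&=\xi_{r-1}^{\,y}\ \xi_r^{\,\sgn(y)\min(|y|,\delta)}\
\big[x-\max(|y|,\delta)\big]^+_{\xi_r},\\
\Pi(y_1,\dots,y_r)&=\textstyle\prod_{i=2}^r g_i(y_{i-1},y_i),\\
\ev{f}&=\textstyle\sum_{i\geqslant0}\big(\text{coefficient of }
z^{\kappa-\kappa'}w^{\kappa+\kappa'+1+2i}\text{ in }f\big).
\end{align}

\begin{proposition}[Character]\label{prop:char}
One has $\chi_M\chi_N=\sum_y m(y)\chi_{\V[y]}$, summed over the labels with
entries in $S+\Z$, where
\begin{equation}\label{m}
m(y)=\begin{cases}
\ev{[\hat y_1-y_0]_z\;w^{\sgn(\hat y_1-y_0)(y_0-y_1)}\;
\Pi(\check y_1,y_2,\dots,y_r)}&\text{if }\eta=+1,\\[3pt]
\ev{[y_1-y_0]_z\;w^{-|\hat y_1-y_0|}\;\Pi(\check y_1,y_2,\dots,y_r)}
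&\text{if }\eta=-1 .
\end{cases}
\end{equation}
\end{proposition}

The proof is in Appendix \ref{app:char}. We write $m_j(a)$ for the value of
$m$ on the label of $\V_j(a)$. The lowest energy of $M\otimes N$ and the
factor $g_2$ give the bounds
\begin{equation}\label{bounds}
m(y)\neq0\quad\Longrightarrow\quad y_0\geqslant Y+1-t-t'\geqslant r
\quad\text{and}\quad |y_2|\leqslant Y-1 .
\end{equation}

\paragraph{Indecomposable summands.}
Let $\T_j(a)$ be the indecomposable tilting module attached to $\V_j(a)$.
Then $\T_0(a)=\V_0(a)$ is an irreducible massive field. The others are
extended modules of the kind met in \cite{BH}.

\begin{lemma}\label{lem:T}
For $1\leqslant j\leqslant r$ there is a non-split exact sequence
$0\to\V_j(a)\to\T_j(a)\to\V_{j-1}(a)\to0$.
\end{lemma}
\begin{proof}
The labels of $\V_j(a)$ and $\V_{j-1}(a)$ are $\omega a$ and
$\omega\varrho a$, with $\varrho$ a simple reflection. Choose a dominant
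$a'$ fixed by $\varrho$ and by no other reflection. Then $\omega a'$ is a
singular label with $y_0>0$, so $\V[\omega a']$ is irreducible, hence
tilting. By (F2) and (F3), its translate to $a$ is tilting with factors
$\V_j(a)$ and $\V_{j-1}(a)$. The factor of lower energy, $\V_j(a)$, is a
submodule. If the translate were decomposable, $\V_j(a)$ would be tilting,
hence self-dual, hence irreducible. This contradicts (F1).
\end{proof}

\begin{proposition}[Possible summands]\label{prop:str}
$M\otimes N$ is a direct sum of modules $\D_1(a)$, modules $\T_j(a)$, and
irreducible Verma modules with singular label.
\end{proposition}
\begin{proof}
Let $\mathcal C$ be the class of direct sums of tilting modules and of
modules $\D_1(a)$. By Krull-Schmidt, it is closed under direct summands.

(i) \emph{If $t=t'=1$, then $M\otimes N\in\mathcal C$.} Both factors are
unitary \cite{EHW}, so the product is a direct sum of irreducible modules,
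all with $y_0>0$. The singular ones and the $\D_0(a)$ are tilting. In a
regular block, let $j$ be the largest index such that $\D_j(a)$ occurs.
Then $m_j(a)\neq0$. If $j\geqslant2$, the label of $\V_j(a)$ has
$y_0<|y_2|$, whereas \eqref{bounds} gives $|y_2|\leqslant Y-1\leqslant y_0$.
So $j\leqslant1$.

(ii) \emph{$\mathcal C$ is stable under tensoring by finite-dimensional
modules.} Every irreducible finite-dimensional module is a summand of a
product of half-spinors. By (F2) it is therefore enough to consider
$\D_1(a)\otimes\Sigma_\pm$. The weights $\mu$ of $\Sigma_\pm$ have entries
$\pm\frac12$. Hence the points $a'=a+\mu$ lie in the closed dominant
chamber, and belong to distinct blocks. Tensor the sequence
$0\to\V_0(a)\to\V_1(a)\to\D_1(a)\to0$ by $\Sigma_\pm$. The component of
$\D_1(a)\otimes\Sigma_\pm$ in the block of $a'$ is then the cokernel of an
injection
\[
\V[a_0';a_1',a_2',\dots,a_r']\longrightarrow\V[a_1';a_0',a_2',\dots,a_r'],
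\]
where a term is zero if its argument is not a label. If $a'$ is regular,
the cokernel is $\D_1(a')$. If $a_0'=a_1'$, it is zero. In all other cases
the first term vanishes, so the component is zero or a Verma module. It is
also self-dual, hence tilting.

(iii) By \eqref{MN} and (F3), $M$ is a summand of $M_1\otimes\Phi$, where
$M_1$ is the module of the same spin and chirality with $t=1$, and $\Phi$
is finite-dimensional. The same holds for $N$. So $M\otimes N$ is a summand
of $M_1\otimes N_1\otimes\Phi\otimes\Phi'$, which lies in $\mathcal C$. All
energies of $M\otimes N$ exceed $r$, so its tilting summands are attached
to labels with $y_0>0$.
\end{proof}

These two propositions do not yet fix the decomposition, because $\T_1(a)$
and $\D_1(a)\oplus2\,\T_0(a)$ have the same character. In most blocks the
ambiguity will be removed by positivity. The next result handles the other
blocks.

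\begin{proposition}[Absence of low-spin gauge fields]\label{prop:low}
If $\eta=+1$ and $a_0<Y$, then $\D_1(a)$ is not a direct summand of
$M\otimes N$.
\end{proposition}
\begin{proof}
Suppose that it is. Translating to $\rho=(r,\dots,1,0)$ shows that the
conserved current $J=\D_1(\rho)=\D\big(d-1;(1)\big)$ is a summand of
$M\otimes N\otimes\Phi$, where $\Phi$ has extremal weight $\rho-a$. Let
$\Sigma=\Sigma_+\oplus\Sigma_-$. Every non-spinorial fundamental module
occurs in $\Sigma^{\otimes2}$, so $\Phi$ is a summand of
$\Sigma^{\otimes2(a_0-r)}$. Since $a_0-r\leqslant S-2$, we may write
$2(a_0-r)=i+i'$ with $0\leqslant i<2s$ and $0\leqslant i'<2s'$. By
Krull-Schmidt, $J$ is a summand of $Z\otimes Z'$ for some block components
$Z$ of $M\otimes\Sigma^{\otimes i}$ and $Z'$ of
$N\otimes\Sigma^{\otimes i'}$.

By (F1), $M$ has the presentation
\[
\V[s;s+r-1,\dots,s+1,\kappa]\to\V[\kappa;s+r-1,\dots,s+1,s]\to M\to0 .
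\]
Tensoring and projecting gives an exact sequence $R\to E\to Z\to0$, where
$R$ and $E$ have Verma flags. The entries of the labels move by at most
$i/2<s$. So all factors of $R$ have $y_0>0$, and all factors of $E$ have
$y_r>0$. Likewise we obtain $R'\to E'\to Z'\to0$, with $y_0'>0$ in $R'$ and
$\epsilon y_r'>0$ in $E'$.

The Euler characteristic of $H^\bullet(\g,\kk;J)$ is the multiplicity of
the trivial $\kk$-module in
\[
\frac{\chi_J}{\PP(q)\PP(q^{-1})}
=\big(q^{d-1}\chi_{(1)}-q^d\big)\sum_{k=0}^d(-q)^{-k}\chi_{\Lambda^k\mathbb C^d}.
\]
It equals $-2$, so (F4) applies. For any factors $\V[y]$ of $E$ and
$\V[y']$ of $E'$ we therefore have
$y_0'\cdots y_r'=(-1)^{r+1}y_0\cdots y_r$. As $\epsilon=(-1)^r$, this gives
$\sgn y_0'=-\sgn y_0$. Hence one of $Z,Z'$ has all its energies
$\geqslant r$. The rest of the argument is symmetric, so let it be $Z'$.

All energies of $R\otimes Z'$ now exceed $d$. Thus
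$E\otimes Z'\to Z\otimes Z'$ is bijective at energies $\leqslant d$. Let
$P_b$ be the energy-raising generators. The lowest-energy states $J_b$ of
$J$ obey $P^bJ_b=0$, and this relation, of energy $d$, already holds in
$E\otimes Z'$. That module is free over $\mathbb C[P]$, since $E$ is.
Exactness of the Koszul complex then gives $J_b=P^cB_{bc}$ with $B_{bc}$ of
energy $d-2$. The summand $J$ has no states of that energy, so projecting
on it gives $J_b=0$. This is a contradiction.
\end{proof}

\section{Flato-Fr\o{}nsdal theorem}\label{sec:FF}
For a regular $a$, put $(b_0,\dots,b_r)=(\check a_0,a_1,\dots,a_r)$ and
\begin{equation}
F(x,x')=[\beta-x]_z\,w^{x'-\beta'},\qquad
(\beta,\beta')=\begin{cases}(\hat a_0,a_0)&\text{if }\eta=+1,\\
(a_0,\hat a_0)&\text{if }\eta=-1.\end{cases}
\end{equation}
For $1\leqslant j<r$, let $F_j=F(b_j,b_{j-1})$ if $\xi_j=z$ and
$F_j=F(b_{j-1},b_j)$ if $\xi_j=w$, and define
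\begin{equation}\label{A}
A_j=F_j\ \prod_{i=2}^{j}g_i(b_{i-2},b_{i-1})\prod_{i=j+1}^{r}g_i(b_{i-1},b_i).
\end{equation}

\begin{theorem}[Flato-Fr\o{}nsdal theorem for RPM fields in even
dimensions]\label{th:main}
There is an isomorphism of $\so(2,d)$ modules
\begin{equation}\label{main}
M\otimes N\ \cong\ \bigoplus_{a}n(a)\,\D_1(a)\ \oplus\
\bigoplus_a\bigoplus_{j=0}^r\alpha_j(a)\,\T_j(a)\ \oplus
\bigoplus_{y\ \mathrm{singular},\ y_0>0}m(y)\,\V[y],
\end{equation}
where $a$ is regular and the entries of $a$ and $y$ lie in $S+\Z$. The
multiplicity $m(y)$ is given by \eqref{m}, and the others are as follows.
\begin{itemize}
\item If $\eta=-1$, then $\alpha_0=\alpha_1=0$ and
\begin{equation}\label{nminus}
n(a)=\ev{[a_0-a_1]_z\,w^{-|a_0-\hat a_1|}\,\Pi(\check a_1,a_2,\dots,a_r)}.
\end{equation}
\item If $\eta=+1$, then
\begin{align}
n(a)&=\ev{[a_0-\hat a_1]^+_z\,w^{a_1-a_0}\,\Pi(\check a_1,a_2,\dots,a_r)},\\
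\alpha_0(a)&=\ev{[Y-a_0]^+_z\,(w^{a_0-a_1}-w^{a_1-a_0})\,\Pi(a_1,\dots,a_r)},
\label{al0}\\
\alpha_1(a)&=\ev{[Y-a_0]^+_z\,w^{a_1-a_0}\,\Pi(a_1,\dots,a_r)}.\label{al1}
\end{align}
\item In both cases, $\alpha_j(a)=\ev{A_j}$ for $2\leqslant j<r$, and
$\alpha_r(a)=m_r(a)$.
\end{itemize}
\end{theorem}
\begin{proof}
Proposition \ref{prop:str} gives a decomposition of the form \eqref{main},
and Proposition \ref{prop:char} fixes its singular part. In a regular
block, comparing characters with the help of (F1) and Lemma \ref{lem:T}
gives
\begin{equation}\label{system}
m_0=\alpha_0+\alpha_1-n,\qquad m_1=\alpha_1+\alpha_2+n,\qquad
m_j=\alpha_j+\alpha_{j+1}\quad(2\leqslant j<r),\qquad m_r=\alpha_r .
\end{equation}

Suppose first that $a_1\geqslant Y$. For $j\geqslant2$ we have $m_j=0$ by
\eqref{bounds}, so $\alpha_j=0$. This agrees with the statement, since
$g_2(b_0,b_1)=0$. Moreover \eqref{m} gives $m_1=-m_0$, so that
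\begin{equation}\label{key}
\alpha_1+n=-m_0 .
\end{equation}

Suppose next that $a_1<Y$. Lemma \ref{lem:tel} states that
$m_{r-1}=\ev{A_{r-1}}+m_r$, and that $m_j=\ev{A_j}+\ev{A_{j+1}}$ for
$1\leqslant j\leqslant r-2$. Solving \eqref{system} downwards from $j=r$
gives $\alpha_j=\ev{A_j}$ for $2\leqslant j<r$, and
\[
\alpha_1+n=\ev{F_1\,\Pi(a_1,\dots,a_r)},\qquad
F_1=\begin{cases}\big[\,|a_0-Y|\,\big]_z\,w^{a_1-a_0}&\text{if }\eta=+1,\\
[a_0-a_1]_z\,w^{-|a_0-Y|}&\text{if }\eta=-1.\end{cases}
\]
Comparing with \eqref{m}, we see that \eqref{key} holds again, unless
$\eta=+1$ and $a_0<Y$.

Whenever \eqref{key} holds, the first equation of \eqref{system} becomes
$\alpha_0+2\alpha_1=0$. Multiplicities are non-negative, so
$\alpha_0=\alpha_1=0$ and $n=-m_0$, as stated. If $\eta=+1$ and $a_0<Y$,
then $n=0$ by Proposition \ref{prop:low}. This gives \eqref{al1}, and
$\alpha_0=m_0-\alpha_1$ is \eqref{al0}.
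\end{proof}

\begin{remark}
Apart from \eqref{al0}, every polynomial that computes a multiplicity in
\eqref{main} has non-negative coefficients. The number \eqref{al0} is the
coefficient of $z^{\kappa-\kappa'}w^{\kappa+\kappa'}$ in
$[Y-a_0]^+_z[a_0-a_1]_w\Pi(a_1,\dots,a_r)$, which has the same property. By
Lemma \ref{lem:prod} in rank $r+1$, it is the multiplicity of the highest
weight $a-\rho$ in the finite-dimensional $\so(d+2)$ module
$\big((s-1)^r,\kappa\big)\otimes\big((s'-1)^r,\epsilon\kappa'\big)$.

The $w$-degree of $\Pi(y_1,\dots,y_r)$ is at most $y_1-r+1$. It follows
that the fields $\D_1(a)$ in \eqref{main} have depth at most $t+t'-1$. It
also follows that only finitely many labels with $y_0<Y$ have $m(y)\neq0$.
Every summand other than the $\D_1(a)$ is attached to such a label, so
there are finitely many of them.
\end{remark}

\begin{example}[$d=6$]
Take $\epsilon=+1$, $s=s'$ and $t=t'$, so that $\eta=-1$. Consider the
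depth-$p$ field $\D\big(\ell_1+5-p;(\ell_1,\ell_2,\ell_3)\big)$ with
$\ell_1\geqslant2s+p$. By \eqref{nminus} it occurs only if
$p+\ell_2-\ell_3=2k+1$ is odd, with $k<t$ and $\ell_2\leqslant2s$. Its
multiplicity is then
\[
\min\big(p,\ \ell_2-|\ell_3|+1\big)\cdot\min\big(t-k,\ 2s-\ell_2+1\big).
\]
For $t=1$ this leaves the massless fields with $\ell_2=\ell_3\leqslant2s$,
once each.
\end{example}

\begin{corollary}[Complete reducibility]\label{cor:ss}
$M\otimes N$ is a direct sum of irreducible modules if and only if
\[
t+t'\leqslant\begin{cases}2&\text{for }\eta=+1,\\
3&\text{for }\eta=-1\text{ and }d\geqslant6,\\
2s'+2&\text{for }\eta=-1\text{ and }d=4.\end{cases}
\]
\end{corollary}
\begin{proof}
Put $h=t+t'$. Call a label \emph{deep} if it is regular and
$0<y_0<|y_2|$. These are the labels of the $\V_j(a)$ with $j\geqslant2$. By
\eqref{system}, some $\T_j$ with $j\geqslant2$ occurs exactly when some
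deep label has $m(y)\neq0$. For $\eta=-1$ no $\T_1$ occurs, so this is the
only obstruction. The case $h=2$ is unitary.

At the lowest energy, $y_0=Y+1-h$, the number $m(y)$ is the multiplicity of
$\ell$ in $(s^r)_+\otimes(s'^{\,r})_\epsilon$. This is the coefficient of
$z^\delta w^S\chi_\ell$ in \eqref{prodfin}. From it we read two facts.
First, $\ell=(S^e,\delta^{r-e})$ occurs for every $1\leqslant e\leqslant r$
with $(-1)^e=\eta$. Second, if $\eta=-1$ and $r\geqslant3$, every component
has $\ell_2=\ell_3$, because the coefficient of $\chi_\ell$ has $w$-degree
at most $S-(\ell_2-\ell_3)$.

Let $\eta=-1$, $r\geqslant3$ and $h=3$. By \eqref{bounds}, a deep label
with $m(y)\neq0$ would have the lowest energy $y_0=Y-2$, and $y_2=Y-1$.
Then $y_3=Y-2=y_0$, so it would be singular. The product is therefore
completely reducible.

Let $\eta=+1$ and $h\geqslant3$, or let $\eta=-1$, $r\geqslant3$ and
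$h\geqslant4$. Take the largest $e\leqslant\min(h-1,r)$ with $(-1)^e=\eta$.
Then $e\geqslant2$, and the lowest-energy label of spin
$(S^e,\delta^{r-e})$ has $y_e=Y+1-e>y_0$. It is deep if $e=r$. It is also
deep if $h-2\leqslant e<r$, since $y_{e+1}=Y-e-2s'<y_0$. Otherwise $e=r-1$
and $\epsilon=-1$, and the label is deep unless $y_0=\delta$. In that last
case $h=2s'+r$, so $t\geqslant2$. The deep label
$y=(\delta+1;Y,Y-1,\dots,S+1,\delta-1)$ then has
\[
m(y)=\ev{[h-2]_z\,z^{\delta-1}\,w^{\delta+1-h}\,[2s'+1]_w}=1 .
\]

Finally let $\eta=-1$ and $r=2$. For a deep label, the polynomial in
\eqref{m} has $w$-degree at most $y_0-|y_2-\delta|-1<\delta-1$. So
$m(y)\neq0$ requires $\kappa+\kappa'+2<\delta$, that is $h>2s'+2$.
Conversely, under this condition the lowest-energy label
$(\kappa+\kappa'+2;Y,\delta)$ is deep.
\end{proof}

\begin{example}[$d=4$]
Take $s=s'$ and $t=t'$, which is the setting of \cite[Th.~4.1]{Basile}. For
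opposite chiralities the product is completely reducible, so its character
does determine it. For equal chiralities and $t\geqslant2$ it is not, and
the formula given there cannot hold as a direct sum of irreducible modules.
For $t=2$, Theorem \ref{th:main} gives four reducible summands, each with
multiplicity one:
\[
\begin{array}{l|l|l}
\text{summand}&\text{submodule}&\text{quotient}\\\hline
\T_2(2s+1,2s,2s-2)&\V(2s;(2s,2s))&\V(2s+2;(2s,2s-2))\\
\T_2(2s,2s-1,2s-2)&\V(2s;(2s-1,2s-1))&\V(2s+1;(2s-1,2s-2))\\
\T_2(2s+2,2s,2s-1)&\V(2s+1;(2s+1,2s))&\V(2s+2;(2s+1,2s-1))\\
\T_1(2s,2s-1,2s-2)&\V(2s+1;(2s-1,2s-2))&\V(2s+2;(2s-2,2s-2))
\end{array}
\]
In the first line, for instance, the bilinear of spin $(2s,2s)$ has the
dimension of a depth-two RPM field. Its double divergence is a primary
operator which does not vanish.
\end{example}

\section{Conclusion}
The tensor product of two RPM modules is now known, as a module, in every
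even dimension $d\geqslant4$. Up to finitely many summands it is a direct
sum of partially massless fields of depth at most $t+t'-1$. The remaining
summands are massive fields and non-split extensions of two Verma modules.
A bulk theory with this spectrum would have to accommodate these
extensions, except in the cases listed in Corollary \ref{cor:ss}.

Step (iii) in the proof of Proposition \ref{prop:str} also applies to the
non-rectangular modules $\D_r^\pm(a)$. Their products are therefore sums of
tilting modules and of fields $\D_1$ as well, although we have not computed
the multiplicities. It would be natural to try the same method on the
higher-order scalar singletons, where the occurrence of extended modules is
the subject of a conjecture in \cite{BH}.

\appendix
\section{Tensor products of nearly rectangular $\so(d)$ modules}\label{app:A}
In this appendix $s\geqslant s'\geqslant0$. Put $u=wz$ and $v=w/z$, and
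define
\begin{equation}
H_s(q;u)=\sum_{\sigma\geqslant0}\sum_{k=-s}^sq^\sigma u^k\,
\chi_{(s+\sigma,s^{r-2},k)},\qquad
G_s(u)=\sum_{k=-s}^su^k\,\chi_{(s^{r-1},k)} .
\end{equation}
At fixed $\delta$, let $\Gamma_S=G_s(u)G_{s'}(v^\epsilon)$, and let
$\Gamma_j=0$ for $j<\delta$. The coefficient of $u^kv^{k'}$ in $\Gamma_S$
is the character of $(s^{r-1},k)\otimes(s'^{\,r-1},\epsilon k')$. Sums over
$\ell$ run over dominant weights with entries in $S+\Z$. Finally, let
\begin{equation}
K(q)=\sum_{\ell:\ \ell_1\geqslant S}q^{\ell_1-S}\,\Pi(Y,y_2,\dots,y_r)\,\chi_\ell .
\end{equation}

\begin{lemma}\label{lem:prod}
For $r\geqslant2$,
\begin{gather}
\Gamma_S=\sum_\ell[Y+1-y_1]^+_{\xi_1}\,\Pi(y_1,\dots,y_r)\,\chi_\ell,
\label{prodfin}\\
\frac{H_s(q;u)H_{s'}(q;v^\epsilon)}{\PP}
=(1-q^2)K(q)+\Gamma_S-K(0)-q\,[2]_{\xi_2}\Gamma_{S-1}+q^2\,\Gamma_{S-2}.
\label{prodinf}
\end{gather}
\end{lemma}

The coefficients of $u^{\pm s}$ and of $v^{\pm s'}$ in \eqref{prodfin}
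correspond to the even orthogonal identities of \cite[Th.~3]{Kratt}.

\begin{proof}
\emph{Two forms of the Weyl formula.} For $\varsigma\in\{\pm1\}^r$ put
$X_i=x_i^{\varsigma_i}$, $X=\prod_iX_i$ and
$D=\prod_{i<j}(1-X_i^{-1}X_j^{-1})$. Call $\varsigma$ even or odd according
to its number of minus signs. Grouping the terms of the Weyl formula by
cosets of the Weyl group of $\mathfrak{gl}(r)$, or of $\so(d-2)$, gives
\begin{equation}\label{weyl}
\chi_\ell=\sum_{\varsigma\ \mathrm{even}}\frac{\mathsf s_\ell(X_1,\dots,X_r)}{D},
\qquad
\chi_{(j,\nu)}=\sum_{i=1}^r\sum_\pm
\frac{x_i^{\pm j}\,\chi_{\nu_\pm}\big((x_l)_{l\neq i}\big)}
{\prod_{l\neq i}(1-x_i^{\mp1}x_l)(1-x_i^{\mp1}x_l^{-1})}.
\end{equation}
Here $\mathsf s_\ell$ is the Schur function, written as a ratio of
alternants. The first formula also defines $\chi_\ell$ for non-dominant
$\ell$, and the same sum over odd $\varsigma$ gives $\chi_{\ell_-}$. Let
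$h_k$ and $\bar h_k$ be the complete symmetric polynomials in the $X_i$ and
in the $X_i^{-1}$. By Pieri's rule,
\begin{equation}\label{pieri}
\mathsf s_{(s+\sigma,s^{r-2},s-l)}=X^s(h_\sigma\bar h_l-h_{\sigma-1}\bar h_{l-1}).
\end{equation}

As a function of $k$, the character $\chi_{(s+\sigma,s^{r-2},k)}$ is a
finite combination of exponentials. So $\sum_{k=-s}^s$ may be replaced by
$\sum_{k\leqslant s}+\sum_{k\geqslant-s}$, each geometric series being
summed to a rational function. We use even $\varsigma$ in the first sum and
odd $\varsigma$ in the second. With $U=u^{\varsigma_1\cdots\varsigma_r}$,
this gives
\begin{equation}\label{fixed}
H_s(q;u)=\sum_\varsigma\gamma_s(\varsigma)\,\frac{1-q/U}{\prod_i(1-qX_i)},
\qquad
\gamma_s(\varsigma)=\frac{(UX)^s}{D\,\prod_i(1-U^{-1}X_i^{-1})}.
\end{equation}
In particular $G_s=\sum_\varsigma\gamma_s$. The same computation shows that
$\sum_\varsigma\gamma_s=0$ for $s=-\frac12$ and $s=-1$. Indeed, the two
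ranges of $k$ then make up a bilateral series, whose sum is zero. For
$s=-1$ the term $k=0$ is missing, but $\chi_{((-1)^{r-1},0)}=0$. This
agrees with the convention $\Gamma_{\delta-1}=\Gamma_{\delta-2}=0$.

\emph{Induction hypothesis.} Let $G_s^\flat$ and $\Gamma^\flat_S$ be the
analogues of $G_s$ and $\Gamma_S$ in rank $r-1$. We may assume that
\begin{equation}\label{ind}
\Gamma^\flat_S=\sum_{\ell_2,\dots,\ell_r}\Pi(Y,y_2,\dots,y_r)\,
\chi_{(\ell_2,\dots,\ell_r)}.
\end{equation}
For $r>2$ this is \eqref{prodfin} in rank $r-1$, because $g_i$ depends only
on $r-i$, $\epsilon$ and $\delta$. For $r=2$ we have
$G^\flat_s=\sum_k(ux)^k$. If $\epsilon=+1$, the coefficient of $x^y$ in
$\Gamma^\flat_S$ is $w^y\sum_i z^i$, where $i$ runs in steps of two from
$|y+\delta|-S$ to $S-|y-\delta|$. This equals $g_2(S+1,y)$. Changing the
sign of $\epsilon$ exchanges $z$ and $w$ on both sides.

\emph{Poles.} Consider the rational function
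$Q(q)=H_s(q;u)H_{s'}(q;v^\epsilon)/\PP-(1-q^2)K(q)$. It has at most simple
poles, at $q=x_i^{\pm1}$. Let
$C=\prod_{l\geqslant2}(1-x_l/x_1)(1-1/(x_1x_l))$. By \eqref{ind} and the
second formula of \eqref{weyl}, the leading terms as $q\to1/x_1$ are
\[
H_s\sim\frac{x_1^s\,G^\flat_s}{(1-qx_1)C},\qquad
K\sim\frac{x_1^S\,\Gamma^\flat_S}{(1-qx_1)C},\qquad
\frac1\PP\sim(1-qx_1)(1-q^2)\,C .
\]
So the pole of $Q$ at $1/x_1$ cancels. By Weyl invariance all its poles
cancel, and $Q$ is a polynomial.

\emph{Special values.} Write \eqref{fixed} for the second factor with
$\varsigma'$, $X_i'$, $\gamma'_{s'}$ and
$V=v^{\epsilon\varsigma_1'\cdots\varsigma_r'}$, and let
$I=\{i:\varsigma_i=\varsigma_i'\}$. Then $XX'=\prod_{i\in I}X_i^2$ and
\[
\frac{H_sH_{s'}}{\PP}=\sum_{\varsigma,\varsigma'}\gamma_s\gamma'_{s'}\,\phi(q),
\qquad
\phi(q)=\Big(1-\frac qU\Big)\Big(1-\frac qV\Big)\prod_{i\in I}\frac{1-q/X_i}{1-qX_i}.
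\]
As $q\to\infty$ we have $\phi\sim q^2/(UVXX')$ and $K=O(1/q)$. Hence $Q$
has degree at most two, and its coefficient of $q^2$ is $\Gamma_{S-2}$.
Also $Q(0)=\Gamma_S-K(0)$. Finally,
\[
(UVXX')^{1/2}\,\phi(\pm1)
=(\mp1)^{|I|}\Big([2]_{\sqrt{UV}}\mp[2]_{\sqrt{U/V}}\Big)
=[2]_{\xi_1}\mp[2]_{\xi_2}.
\]
The last step uses $UV=\big(uv^{\eta(-1)^{|I|}}\big)^{\pm1}$. Up to
inverses, the pair $(\sqrt{UV},\sqrt{U/V})$ is therefore $(\xi_1,\xi_2)$
for even $|I|$ and $(\xi_2,\xi_1)$ for odd $|I|$. Since $(1-q^2)K(q)$
vanishes at $q=\pm1$, we obtain
\[
Q(\pm1)=\big([2]_{\xi_1}\mp[2]_{\xi_2}\big)\,\Gamma_{S-1}.
\]
The difference of these two values gives the coefficient of $q$, and so
proves \eqref{prodinf}. Their sum gives
\[
\Gamma_S-[2]_{\xi_1}\Gamma_{S-1}+\Gamma_{S-2}=K(0)
=\sum_{\ell:\ \ell_1=S}\Pi(y_1,\dots,y_r)\,\chi_\ell .
\]
This holds for all $S\geqslant\delta$. Its solution with
$\Gamma_{\delta-1}=\Gamma_{\delta-2}=0$ is \eqref{prodfin}.
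\end{proof}

\section{Technical proofs}\label{app:B}
\subsection{Proof of the character formula}\label{app:char}
We start from the $\so(2)\oplus\so(d)$ decomposition found in
\cite[Prop.~3.3]{Basile}, which can be written
\begin{equation}\label{ktypes}
\chi_M=q^{s+r-1}\sum_{l=0}^{t-1}[t-l]_q\sum_{\sigma\geqslant0}q^\sigma
\chi_{(s+\sigma,s^{r-2},s-l)} .
\end{equation}
It also holds for half-integer $s$. Indeed, (F1) expresses $\chi_M$ as an
alternating sum of $r+1$ Verma characters. After inserting \eqref{weyl},
this sum is the Laplace expansion of an alternant in $(X_1,\dots,X_r,q)$.
Hence
\[
\chi_M=q^r\PP\sum_{\varsigma\ \mathrm{even}}\frac{\prod_i(X_i-q)}{D}\,
\mathsf s_{((s-1)^r,s-t)}(X_1,\dots,X_r,q)
=q^{s+r-1}\sum_{\varsigma\ \mathrm{even}}
\frac{X^s\sum_{l=0}^{t-1}q^{l+1-t}\,\bar h_l}{D\prod_i(1-qX_i)} .
\]
This equals \eqref{ktypes}, by \eqref{pieri} and $[n]_q-q[n-1]_q=q^{1-n}$.

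Now let
\[
\Omega(u)=\sum_{n\geqslant1}[n]_q\,u^{-n}=\frac{u^{-1}}{(1-q/u)(1-1/(qu))}.
\]
Then $\chi_M$ is the coefficient of $u^\kappa$ in
$q^{s+r-1}\Omega(u)H_s(q;u)$, and $\chi_N$ is the coefficient of
$v^{\kappa'}$ in $q^{s'+r-1}\Omega(v)H_{s'}(q;v^\epsilon)$. By Lemma
\ref{lem:prod}, the coefficient of $\chi_\ell$ in $H_sH_{s'}/\PP$ is
$q^{\hat y_1-Y}\pi_\mu\,\Pi(\check y_1,y_2,\dots,y_r)$, where
\[
\mu=\hat y_1-y_1,\qquad
\pi_\mu=[\mu+1]_{\xi_1}-q\,[2]_{\xi_2}[\mu]_{\xi_1}+q^2[\mu-1]_{\xi_1}.
\]
(For $y_1\geqslant Y$ this is $\pi_0=1-q^2$.) Therefore $m(y)$ is the
coefficient of $q^{y_0-\hat y_1}u^\kappa v^{\kappa'}$ in
$q^{-1}\pi_\mu\,\Omega(u)\Omega(v)\,\Pi(\check y_1,y_2,\dots,y_r)$, expanded
in powers of $w^{-1}$. With this expansion, $\ev f$ is the coefficient of
$u^\kappa v^{\kappa'}$ in $f/(w-w^{-1})$.

If $\eta=+1$, then $\xi_1=w$ and
\[
(w-w^{-1})\pi_\mu=w^{\mu+1}(1-q/u)(1-q/v)-w^{-\mu-1}(1-qu)(1-qv).
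\]
It follows that
\begin{align*}
(w-w^{-1})\,q^{-1}\pi_\mu\,\Omega(u)\Omega(v)
&=\frac{q^{-1}w^{\mu-1}}{(1-1/(qu))(1-1/(qv))}
-\frac{q\,w^{-\mu-1}}{(1-q/u)(1-q/v)}\\
&=\sum_{j\in\Z}q^{-j}\,[j]_z\,w^{\sgn(j)(\mu-j)} .
\end{align*}
If $\eta=-1$, then $\xi_1=z$ and
\[
(z-z^{-1})\pi_\mu=z^{\mu+1}(1-qv)(1-q/u)-z^{-\mu-1}(1-qu)(1-q/v).
\]
It follows that
\begin{align*}
q^{-1}\pi_\mu\,\Omega(u)\Omega(v)
&=\frac{w^{-1}}{z-z^{-1}}\left(\frac{z^{-\mu}}{(1-q/u)(1-1/(qv))}
-\frac{z^{\mu}}{(1-q/v)(1-1/(qu))}\right)\\
&=\sum_{k,l\geqslant0}q^{k-l}w^{-k-l-1}[l-k-\mu]_z
=\sum_{j\in\Z}q^{-j}\,\frac{[j-\mu]_z\,w^{-|j|}}{w-w^{-1}} .
\end{align*}
Setting $j=\hat y_1-y_0$ gives \eqref{m} in both cases. \qed

\subsection{Proof of the relations between multiplicities}
\begin{lemma}\label{lem:tel}
Let $a$ be regular with $a_1<Y$. Then $m_j=\ev{A_j}+\ev{A_{j+1}}$ for
$1\leqslant j\leqslant r-2$, and $m_{r-1}=\ev{A_{r-1}}+m_r$, where $m_r=0$
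if $a_r=0$.
\end{lemma}
\begin{proof}
We have $b_0>\dots>b_{r-1}>|b_r|$ and $\beta,\beta'\geqslant b_0$. Fix
$1\leqslant j<r$. Put $(x,p,e)=(b_{j-1},b_j,b_{j+1})$ and
$L_j=\prod_{i=2}^jg_i(b_{i-2},b_{i-1})$. Formula \eqref{m} reads
\[
m_j=\Big\langle F(p,p)\,L_j\,g_{j+1}(x,e)\prod_{i\geqslant j+2}g_i(b_{i-1},b_i)\Big\rangle .
\]
We shall use the identities
\begin{equation}\label{three}
\begin{aligned}
[\beta-p]_\xi[x-e]_\xi&=[\beta-x]_\xi[p-e]_\xi+[\beta-e]_\xi[x-p]_\xi,\\
\xi^p[x-e]_\xi&=\xi^x[p-e]_\xi+\xi^e[x-p]_\xi ,
\end{aligned}
\end{equation}
which follow by expanding the numerators. For $j\leqslant r-2$ they give
\[
F(p,p)\,g_{j+1}(x,e)=F_j\,g_{j+1}(p,e)+F_{j+1}\,g_{j+1}(x,p),
\]
the first one when $\xi_{j+1}=z$ and the second one when $\xi_{j+1}=w$.
This proves the first claim.

Now let $j=r-1$. Put $\sigma=+1$ if $e\geqslant0$ and $\sigma=-1$
otherwise. Then $m_r=\ev{F(|e|,|e|)L_{r-1}\,g_r(x,\sigma p)}$. This remains
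true for $e=0$, where the right-hand side vanishes by \eqref{bounds}. We
must show that $\ev{L_{r-1}\Theta}=0$, where
\[
\Theta=F(p,p)\,g_r(x,e)-F_{r-1}\,g_r(p,e)-F(|e|,|e|)\,g_r(x,\sigma p).
\]
Define the \emph{excess} of a Laurent polynomial as the largest value of
$i-|k|$ among its monomials $w^iz^k$. The monomials selected by
$\ev{\cdot}$ have excess at least $1$, because $\kappa,\kappa'\geqslant0$.
Multiplication by $[n]_z$ or $[n]_w$, with $n\geqslant0$, raises the excess
by at most $n$. So $L_{r-1}$ raises it by at most
$b_0-x\leqslant\beta'-x$. It is therefore enough to show that $\Theta$ has
excess at most $x-\beta'$.

If $x\leqslant\delta$, then $\Theta=0$. Otherwise put $p_+=\max(p,\delta)$
and $p_-=\min(p,\delta)$. If $\delta\leqslant p$, we combine the first two
terms of $\Theta$ by \eqref{three}, with $e$ replaced by
$\max(|e|,\delta)$. If $\delta>p$, the second term vanishes. Both cases
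lead to the formulas below.

\begin{itemize}
\item For $\epsilon=+1$, where $\xi_r=z$,
\[
\Theta=w^{-\beta'}[x-p_+]_z\Big(w^{p+e}z^{\sigma\min(|e|,p_-)}
\big[\beta-\max(|e|,p_-)\big]_z
-w^{\sigma(p+e)}z^{\sigma p_-}\big[\beta-|e|\big]_z\Big).
\]
If $e<0$, the $w$-degree is at most $p-\beta'<x-\beta'$, which suffices. If
$e\geqslant0$, the bracket equals $-w^{p+e}z^\beta[p_--e]^+_z$.

\item For $\epsilon=-1$, where $\xi_r=w$,
\[
\Theta=w^{-\beta'}[x-p_+]_w\Big(w^{|e+p_-|}z^{e}[\beta-p]_z
-w^{\sigma(e+p_-)}z^{\sigma p}\big[\beta-|e|\big]_z\Big).
\]
If $\sigma(e+p_-)<0$, then $-p_-<e<0$. The $w$-degree is then at most
$x-p_++p_--\beta'\leqslant x-\beta'$, which suffices. Otherwise the bracket
equals $-w^{|e+p_-|}z^{\sigma\beta}\big[p-|e|\big]_z$.
\end{itemize}
In the two remaining cases, $\Theta$ is zero or has excess at most
$x-\beta'+(p-p_+)+(p_--\beta)\leqslant x-\beta'$.
\end{proof}

\end{document}
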